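\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\set}[1]{\left\lbrace #1\right\rbrace}
\newcommand{\sprod}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{defi}[lem]{Definition}

\title{A Short Proof of the Optimal Weight Theorem for\\
Sparse Recovery With Prior Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weighted $\ell_1$-minimization is a way to recover a sparse vector when the
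density of its support is known on each block of a partition of the
coordinates. Flinth showed that one choice of weights, unique up to scaling,
minimizes both an upper and a lower bound on the threshold number of Gaussian
measurements, and that the minimum is a sum of contributions from the
individual blocks. In dimension $d$, the two bounds are at most $2\sqrt d$
measurements apart.

We give a short, self-contained proof of this theorem. The general error
estimate for descent cones on which the lower bound was based is replaced by
one explicit descent direction and the variance of a sum of independent random
variables. The argument also reduces the gap between the bounds to at most
three measurements, whatever the dimension, the partition and the weights.

\underline{Keywords:} Compressed sensing, weighted $\ell_1$-minimization,
statistical dimension, soft thresholding.
\end{abstract}

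\section{Introduction}

A sparse vector $x_0\in\R^d$ can often be recovered from $m<d$ linear
measurements $Ax_0$ by minimizing the $\ell_1$-norm among all vectors that fit
the data. Suppose that we know more: the index set is divided into blocks
$S_1,\dots,S_k$, and the support of $x_0$ occupies a given fraction $\alpha_i$
of $S_i$. It is then natural to penalize the blocks differently and to solve
\begin{equation}
 \min\ \norm{x}_{1,w}:=\sum_{j=1}^d w_j\abs{x_j}
 \quad\text{subject to } Ax=Ax_0, \tag{$P_1^w$}
\end{equation}
where $w$ takes a constant value $\omega_i\geq0$ on $S_i$. Which weights need
the fewest measurements when $A$ is Gaussian?

Flinth \cite{Flinth} answered this question in terms of an explicit function
$\tilde m_{\calS,T,w}$ of the weights, recalled in \eqref{eq:mtilde} below.
The result, summarized in \cite[Th.~12]{Flinth}, has three parts.
\begin{enumerate}
\item[(A)] The threshold number of measurements, divided by $d$, is at most
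$\tilde m_{\calS,T,w}$. It falls short of this value by at most
$2/(d\sqrt{\min_i\alpha_i})\leq 2/\sqrt d$ \cite[Prop.~9]{Flinth}.
\item[(B)] Up to scaling, exactly one choice of weights minimizes
$\tilde m_{\calS,T,w}$, and hence both bounds in (A). It is found by solving
one scalar equation for each block \cite[Th.~10, Cor.~11]{Flinth}.
\item[(C)] The minimum is the average, weighted by block size, of the
corresponding quantities for recovering the blocks separately
\cite[Th.~12]{Flinth}.
\end{enumerate}

\subsection{Previous results and their proofs}

Khajehnejad, Xu, Avestimehr and Hassibi \cite{KXAH} studied this model through
angles of polytopes. Oymak, Khajehnejad and Hassibi \cite{OKH} obtained (C)
for two blocks, as a statement about upper bounds. The method behind such upper
bounds is due to Stojnic \cite{Stojnic} and was developed in
\cite{CRPW,ALMT}.

In \cite{Flinth}, part (B) is proved by establishing strict convexity,
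continuity and coercivity of an expected squared distance in $k$ variables. It
is remarked there that minimizing one variable at a time is simpler. D\'iaz,
Junca, Rinc\'on and Velasco \cite{DJRV} arrive at the same scalar equations by
differentiating an upper bound. Thus a short route to (B) and (C) is known.

What makes the weights nearly optimal for the threshold itself is the lower
bound in (A), and this is the deeper part. It is derived in \cite{Flinth} from
the error estimate of Amelunxen, Lotz, McCoy and Tropp \cite[Th.~4.3]{ALMT},
followed by an optimization over the magnitudes of the entries of $x_0$. The
proof of that estimate describes the polar of a descent cone through the
subdifferential and differentiates the squared distance from a Gaussian vector
to the dilates of the subdifferential. It then shows that the best dilation
and the derivative are Lipschitz functions of the Gaussian vector, and applies
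the Gaussian Poincar\'e inequality to each. Later work on weighted norms, such
as \cite{DH} and the recent \cite[Th.~4.6]{Ky}, relies on the same estimate.
Other general error bounds were given by Foygel and Mackey
\cite[Prop.~1]{FM}, on the scale of the square root of the threshold, and by
Daei, Haddadi, Amini and Lotz \cite{DHAL}.

\subsection{Contributions of this note}

We prove (A), (B) and (C) directly from the definitions. The new step is the
lower bound. We soft-threshold a Gaussian vector and move the result into the
descent cone along one fixed direction. The loss is exactly the squared length
of the move. For the right thresholding level, the signed length is a centered
sum of independent random variables whose variance is at most $3$. This needs
no polarity, no subdifferential calculus, no random minimizer and no
Poincar\'e or concentration inequality. To our knowledge, the resulting
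absolute error bound is also new.

The other ingredients are known. Our upper bound is that of
\cite{Stojnic,CRPW}, and our treatment of (B) and (C) carries out the remark
in \cite{Flinth} mentioned above. The direction of the move is supported where
the norm is locally linear. This structure is an instance of the weak
decomposability used in \cite{FM}, and we do not reprove
\cite[Th.~4.3]{ALMT} for arbitrary norms.

Throughout, $\pos(t)=\max(t,0)$, $\R_+=[0,\infty)$, and $\mathbf 1_S$ is the
indicator vector of a set $S$. The Euclidean projection onto a closed convex
set $C$ is denoted by $\Pi_C$, and $g$ is a standard Gaussian vector in $\R^d$.

\section{The measurement threshold up to three measurements}

Let $T$ be the support of $x_0$ and let $\calS=(S_i)_{i=1}^k$ be a partition
of $\set{1,\dots,d}$. Put
\[
 \rho_i=\frac{\abs{S_i}}{d},\qquad
 \alpha_i=\frac{\abs{S_i\cap T}}{\abs{S_i}},\qquad
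 \bar\alpha=\min_i\alpha_i .
\]
As in \cite{Flinth}, we assume that every block meets $T$, so that
$\bar\alpha\geq1/d$. To block weights $\omega\in\R_+^k$ we associate
$w=\sum_i\omega_i\mathbf 1_{S_i}$.

For any $w\in\R_+^d$, define $u\in\R^d$ and $\ell:\R^d\to\R$ by
\[
 u_j=w_j\sgn (x_0)_j,\qquad
 \ell(z)=\sprod{u,z}+\sum_{j\notin T}w_j\abs{z_j}.
\]
Here $\sgn 0=0$, so $u$ vanishes off $T$. We have
$\norm{x_0+tz}_{1,w}\geq\norm{x_0}_{1,w}+t\ell(z)$ for $t>0$, with equality
for small $t$. The \emph{descent cone}, which consists of all $z$ such that
$\norm{x_0+tz}_{1,w}\leq\norm{x_0}_{1,w}$ for some $t>0$, is therefore the
closed convex cone
\[
 D_w=\set{z\in\R^d:\ell(z)\leq0}.
\]

\begin{defi}[\cite{ALMT,Flinth}]
The statistical dimension of a closed convex cone $C\subseteq\R^d$ is
$\delta(C)=\E\norm{\Pi_Cg}_2^2$. The normalized thresholds are
\[
 m_{\calS,T,w}=\frac{\delta(D_w)}{d},\qquad
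 m_{\calS,T}=\inf_{\omega\in\R_+^k}m_{\calS,T,w}.
\]
When $\abs T=s$ and all weights equal $1$, we write $\mu_{s,d}$ for
$\delta(D_w)/d$.
\end{defi}

The next theorem explains the word ``threshold'', here as in \cite{Flinth}.
None of our proofs uses it.

\begin{theo}[{\cite[Th.~II]{ALMT}}]
Let $A\in\R^{m\times d}$ have independent standard Gaussian entries, let
$\eta\in(0,1)$, and put $r=\sqrt{8d\log(4/\eta)}$. The probability that $x_0$
is the unique solution of $(P_1^w)$ is at least $1-\eta$ if
$m\geq\delta(D_w)+r$, and at most $\eta$ if $m\leq\delta(D_w)-r$.
\end{theo}

We first compare the projection onto $D_w$ with soft thresholding. For
$\tau\geq0$, define $h=h(\tau)\in\R^d$ by
\[
 h_j=\begin{cases}
 g_j-\tau u_j, & j\in T,\\
 \sgn(g_j)\pos(\abs{g_j}-\tau w_j), & j\notin T.
 \end{cases}
\]

\begin{lem}\label{lem:pointwise}
If $u\neq0$, then for every $\tau\geq0$ and every value of $g$,
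\[
 \norm{h}_2^2-\frac{\ell(h)^2}{\norm{u}_2^2}
 \ \leq\ \norm{\Pi_{D_w}g}_2^2\ \leq\ \norm{h}_2^2 .
\]
\end{lem}

\begin{proof}
Let $Q(z)=2\sprod{g,z}-\norm z_2^2=\norm g_2^2-\norm{g-z}_2^2$. Its maximum on
$D_w$ is attained at $z^*=\Pi_{D_w}g$. Comparing $z^*$ with its positive
multiples gives $\sprod{g,z^*}=\norm{z^*}_2^2$, so the maximum equals
$\norm{\Pi_{D_w}g}_2^2$. With $p=g-h$, completing the square gives
\begin{equation}\label{eq:square}
 Q(z)=\norm h_2^2-\norm{z-h}_2^2+2\sprod{p,z}.
\end{equation}
On $T$ we have $p_j=\tau u_j$. Off $T$ we have $\abs{p_j}\leq\tau w_j$ and
$p_jh_j=\tau w_j\abs{h_j}$. Hence $\sprod{p,z}\leq\tau\ell(z)$ for all $z$,
with equality if $z$ agrees with $h$ off $T$. In particular
$Q\leq\norm h_2^2$ on $D_w$, which is the upper bound.

For the lower bound, take
\[
 z=h-\frac{\ell(h)}{\norm u_2^2}\,u .
\]
This vector agrees with $h$ off $T$, and $\ell(z)=\ell(h)-\ell(h)=0$. Thus
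$z\in D_w$ and $\sprod{p,z}=0$, and \eqref{eq:square} gives
$Q(z)=\norm h_2^2-\ell(h)^2/\norm u_2^2$.
\end{proof}

To take expectations, we introduce the positive, continuous, decreasing
functions
\[
 \psi(t)=\E\pos(\abs{g_1}-t),\qquad
 \varphi(t)=\E\big[\pos(\abs{g_1}-t)^2\big],\qquad t\geq0 .
\]
Integration by parts shows that
\begin{equation}\label{eq:parts}
\begin{split}
 2\psi(t)&=\sqrt{\frac2\pi}\int_0^\infty 2y\,e^{-(y+t)^2/2}\,dy\\
 &=\sqrt{\frac2\pi}\int_0^\infty y^2(y+t)\,e^{-(y+t)^2/2}\,dy
 \ \geq\ t\varphi(t).
\end{split}
\end{equation}

\begin{prop}\label{prop:three}
For every $w\in\R_+^d$ with $u\neq0$,
\[
 0\ \leq\ \inf_{\tau\geq0}\E\norm{h(\tau)}_2^2-\delta(D_w)
 \ \leq\ \min\Big(3,\frac{\norm w_2^2}{\norm u_2^2}\Big).
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:pointwise}, it suffices to find one $\tau\geq0$ for which
$\E[\ell(h)^2]$ is at most $\min(3\norm u_2^2,\norm w_2^2)$. The terms of
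\[
 \ell(h)=\big(\sprod{u,g}-\tau\norm u_2^2\big)
 +\sum_{j\notin T}w_j\pos(\abs{g_j}-\tau w_j)
\]
are independent. The mean of $\ell(h)$ is continuous in $\tau$, nonnegative at
$\tau=0$ and negative for large $\tau$. Choose $\tau$ so that the mean is
zero, that is,
\begin{equation}\label{eq:balance}
 \sum_{j\notin T}w_j\psi(\tau w_j)=\tau\norm u_2^2 .
\end{equation}
Adding variances, and bounding those off $T$ by second moments, we get
\[
 \E[\ell(h)^2]\leq\norm u_2^2+V,\qquad
 V=\sum_{j\notin T}w_j^2\varphi(\tau w_j).
\]
Since $\varphi\leq1$, this is at most $\norm w_2^2$. It remains to see that
$V\leq2\norm u_2^2$. If $\tau>0$, then \eqref{eq:parts} and \eqref{eq:balance}
give
\[
 V\leq\frac2\tau\sum_{j\notin T}w_j\psi(\tau w_j)=2\norm u_2^2 .
\]
If $\tau=0$, then \eqref{eq:balance} forces $w$ to vanish off $T$, and $V=0$.
\end{proof}

We now return to block weights. With
$J_\alpha(t)=\alpha(1+t^2)+(1-\alpha)\varphi(t)$, the function studied in
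\cite{Flinth} is
\begin{equation}\label{eq:mtilde}
 \tilde m_{\calS,T,w}=\inf_{\tau>0}\sum_{i=1}^k\rho_iJ_{\alpha_i}(\tau\omega_i).
\end{equation}
By continuity we may allow $\tau=0$. Summing $\E[h_j^2]$ over each block shows
that the sum in \eqref{eq:mtilde} equals
$d^{-1}\E\norm{h(\tau)}_2^2$.\footnote{In \cite{Flinth},
$\norm{h(\tau)}_2$ appears as $\dist(g,\tau B)$, where
$B=\prod_{j\in T}\{u_j\}\times\prod_{j\notin T}[-w_j,w_j]$ is the
subdifferential of $\norm{\cdot}_{1,w}$ at $x_0$. The two agree because $g-h$
is the point of the box $\tau B$ nearest to $g$.}
Moreover, $\norm u_2^2=d\sum_i\rho_i\alpha_i\omega_i^2\geq\bar\alpha\norm w_2^2$.
Proposition~\ref{prop:three} therefore yields
\begin{equation}\label{eq:A}
 \tilde m_{\calS,T,w}-\frac{\kappa}{d}\ \leq\ m_{\calS,T,w}\ \leq\
 \tilde m_{\calS,T,w},\qquad \kappa=\min(3,1/\bar\alpha),
\end{equation}
for all $\omega\neq0$. This also holds for $\omega=0$, where both quantities
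equal $1$. A minimum is at most the geometric mean, so
$\kappa\leq\sqrt{3/\bar\alpha}<2/\sqrt{\bar\alpha}\leq2\sqrt d$. Hence
\eqref{eq:A} implies both forms of (A).

\section{Optimizing the weights}

The error in \eqref{eq:A} does not depend on the weights, so it remains to
minimize \eqref{eq:mtilde}. Write
\[
 \tilde m_{\calS,T}=\inf_{\omega\in\R_+^k}\tilde m_{\calS,T,w},\qquad
 \tilde\mu(\alpha)=\inf_{t\geq0}J_\alpha(t).
\]
Thus $\tilde\mu(\alpha)$ is the value of \eqref{eq:mtilde} for a single block
of density $\alpha$ and weight $1$.

\begin{theo}\label{th:weights}
Let $\abs T<d$. Each of the equations
\begin{equation}\label{eq:weights}
 \alpha_i\omega_i^*=(1-\alpha_i)\psi(\omega_i^*),\qquad i=1,\dots,k,
\end{equation}
has exactly one solution $\omega_i^*\geq0$, and $\omega^*\neq0$. The minimizers
of $\tilde m_{\calS,T,w}$ over $\omega\in\R_+^k$ are precisely the positive
multiples of $\omega^*$, and the minimum is $\sum_i\rho_i\tilde\mu(\alpha_i)$.
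In particular, there is exactly one minimizer with $\norm\omega_\infty=1$, and
it does not depend on the $\rho_i$.
\end{theo}

\begin{proof}
For $0<\alpha\leq1$, the function $t\mapsto\alpha t-(1-\alpha)\psi(t)$ is
continuous and increases strictly from $-(1-\alpha)\psi(0)\leq0$ to infinity.
It thus has exactly one zero $a\geq0$, and $a>0$ if $\alpha<1$. Since
$\abs T<d$, some $\alpha_i$ is less than $1$, so $\omega^*\neq0$.

The convex function $t\mapsto\pos(\abs{g_1}-t)^2$ lies above its tangent at
$a$. Taking expectations gives $\varphi(t)\geq\varphi(a)-2\psi(a)(t-a)$, and
hence
\[
 J_\alpha(t)-J_\alpha(a)\geq\alpha(t^2-a^2)-2\alpha a(t-a)=\alpha(t-a)^2 .
\]
It follows that $\tilde\mu(\alpha_i)=J_{\alpha_i}(\omega_i^*)$ and that
\begin{equation}\label{eq:gap}
 \tilde m_{\calS,T,w}\ \geq\ \sum_{i=1}^k\rho_i\tilde\mu(\alpha_i)
 +\min_{\tau\geq0}\sum_{i=1}^k\rho_i\alpha_i(\tau\omega_i-\omega_i^*)^2 .
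\end{equation}
The last minimum is attained, since the sum is a nonnegative polynomial in
$\tau$. As $\omega^*\neq0$, it is positive unless $\tau\omega=\omega^*$ for
some $\tau>0$. In that case, inserting this $\tau$ in \eqref{eq:mtilde} shows
that $\tilde m_{\calS,T,w}=\sum_i\rho_i\tilde\mu(\alpha_i)$.
\end{proof}

We can now state Flinth's theorem, with the improved error term. The lower
bounds of \cite{Flinth} are the cases $c=2/(d\sqrt{\bar\alpha})$ and
$c=2/\sqrt d$.

\begin{theo}\label{th:main}
Let $\abs T<d$, let every block meet $T$, and fix $c\geq\kappa/d$, for
instance $c=3/d$. For all block weights,
$\tilde m_{\calS,T,w}-c\leq m_{\calS,T,w}\leq\tilde m_{\calS,T,w}$. Both bounds
are minimized exactly at the positive multiples of the solution $\omega^*$ of
\eqref{eq:weights}, and their minima are
\begin{equation}\label{eq:sum}
 \tilde m_{\calS,T}=\sum_{i=1}^k\rho_i\tilde\mu(\alpha_i),\qquad
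 \tilde m_{\calS,T}-c=\sum_{i=1}^k\rho_i\big(\tilde\mu(\alpha_i)-c\big).
\end{equation}
With $w^*=\sum_i\omega_i^*\mathbf 1_{S_i}$, the exact thresholds satisfy
\begin{gather}
 \tilde m_{\calS,T}-\frac3d\ \leq\ m_{\calS,T}\ \leq\ m_{\calS,T,w^*}\ \leq\
 \tilde m_{\calS,T},\label{eq:exact}\\
 0\ \leq\ \tilde m_{\calS,T}-\sum_{i=1}^k\rho_i\,
 \mu_{\alpha_i\abs{S_i},\abs{S_i}}\ \leq\ \frac{3k}{d}.\label{eq:blocks}
\end{gather}
\end{theo}

\begin{proof}
Everything up to and including \eqref{eq:exact} follows from \eqref{eq:A},
Theorem~\ref{th:weights} and $\sum_i\rho_i=1$. Proposition~\ref{prop:three},
applied in $\R^{S_i}$ with unit weights, gives
\[
 0\leq\abs{S_i}\big(\tilde\mu(\alpha_i)-\mu_{\alpha_i\abs{S_i},\abs{S_i}}\big)
 \leq3 .
\]
Summing over $i$ and dividing by $d$ proves \eqref{eq:blocks}.
\end{proof}

In \cite[Th.~12]{Flinth}, the first identity in \eqref{eq:sum} is written with
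$\mu_{\alpha_i\abs{S_i},\abs{S_i}}$ in place of $\tilde\mu(\alpha_i)$. The
derivation there identifies this threshold with $\min J_{\alpha_i}$, and an
exact identity requires that reading. Indeed, for a block of size $n$
contained in $T$, the unweighted descent cone is a half-space, so
$\mu_{n,n}=1-1/(2n)$ while $\tilde\mu(1)=1$. Inequality \eqref{eq:blocks}
bounds the difference between the two readings. The same example shows that
the constant $3$ in Proposition~\ref{prop:three} cannot be replaced by a
number below $1/2$.

Finally, the uniqueness in Theorem~\ref{th:main} concerns the two bounds, as
it does in \cite{Flinth}, but it has an approximate counterpart for the exact
threshold. If $m_{\calS,T,w}\leq m_{\calS,T,w^*}$, then \eqref{eq:A} gives
$\tilde m_{\calS,T,w}\leq\tilde m_{\calS,T}+3/d$. By \eqref{eq:gap}, there is
then a $\tau\geq0$ with
\[
 \sum_{i=1}^k\abs{S_i\cap T}\,(\tau\omega_i-\omega_i^*)^2\leq3 .
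\]

\end{document}
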